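\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{QuBOBS for every circuit, an exact visual representation\\
with a bounded number of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the QuBOBS representation, each qubit is a two-color disc and a gate repaints the discs on which it acts. Its rules subdivide the slices at every Hadamard gate and are exact only in special cases. We show that every circuit on $n$ qubits can be drawn exactly on such discs, with a number of slices that is bounded independently of the length of the circuit. The discs must be planned in advance: any rule that sees one gate at a time can be forced to use a linear number of slices. We describe applications to the CHSH game and to Markov chains.
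\end{abstract}

\section{Introduction}

This paper builds on the QuBOBS representation of Laplante, Perez, Tissot and Vettier~\cite{QuBOBS}. There, a qubit is a blue and orange disc, and a measurement is a window that stops at a random angle, the same for all discs. Our goal is to make this representation exact for all circuits while keeping the discs from breaking up into ever more slices. The reader needs only the basics of quantum computing.

The authors of~\cite{QuBOBS} show that two slices per disc represent any two-qubit state, and they give rules for applying gates. They also identify the limits of these rules. Canceling areas of opposite signs is usually incorrect. Each Hadamard gate splits every slice in two, and the slices cannot simply be regrouped, because moving them on one disc changes its correlations with the others.

Many other pictures of quantum computation have been proposed, and we mention only a few. Rudolph's clouds of balls~\cite{Rudolph} keep track of signed amplitudes, which are squared at the end. Bley and coauthors~\cite{Bley} arrange one circle per basis state so as to reveal entanglement. QuantumEyes~\cite{Ruan}, the diagrams of McGuffin and Robert~\cite{McGuffin}, and Schinkel's state-o-gram~\cite{Schinkel} display the state after each step of a circuit. These are exact, but they do not carry one object per qubit through the circuit while leaving idle qubits untouched. That requirement is the source of the difficulty here.

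Aaronson~\cite{Aaronson} studies this requirement for hidden variables, under the name of indifference. He uses network flows to turn each gate into a table of transition probabilities that satisfies it. We use such tables (Lemma~\ref{lem:table}). They say how much area a gate repaints, but not where.

The closest mathematical result that we know is due to Cohen~\cite{Cohen} and Alpern~\cite{Alpern}, see also Haigh~\cite{Haigh}. One step of a stationary finite Markov chain can be represented by rotating a circle that is divided into a bounded number of arcs. This covers a single table repeated in equilibrium, whereas a circuit supplies a new table at every step. The fragmentation of a shared interval has also been studied in resource allocation, for random requests~\cite{Coffman} and for online algorithms with spare memory~\cite{Bender}. A disc has no spare room.

Our approach is to choose the positions of the slices for the whole circuit at once. The main result (Theorem~\ref{thm:main}) is that a number of slices depending only on $n$ then suffices, for arbitrary gates and complex amplitudes. To our knowledge, no such bound was known, either for circuits or for time-inhomogeneous Markov chains. The constant that we obtain is very large, so we also give a simple construction with $O(4^n\log T)$ slices for $T$ gates. We show that order $4^n$ is necessary, and that without looking ahead the worst case is linear in $T$.

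\section{The representation}

\subsection{Qubits and entanglement}

Throughout this section $m=2^n$. We identify the angles of a disc with $[0,1)$, so that area is length. A \emph{picture} is a map $c:[0,1)\to\{0,1\}^n$ that is constant on each of finitely many half-open intervals partitioning $[0,1)$. The $i$th bit of the \emph{pattern} $c(\theta)$ is the color of disc $i$ at angle $\theta$, blue for $0$ and orange for $1$. The \emph{slices} are the maximal intervals on which $c$ is constant. They are the slices of the stacked discs, so a bound on their number also holds for each disc.

The picture \emph{shows} $\ket\psi=\sum_x\psi_x\ket x$ if each pattern $x$ covers a total area $|\psi_x|^2$. The phase of $\psi_x$ is written next to $x$ in the legend. The picture and its legend determine the state, and the window gives the correct measurement statistics. Any one state can be shown with $m$ slices.

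We often use the following observation. A finite union of intervals can be divided into $k$ parts of prescribed areas using at most $k-1$ new cuts, by sweeping it clockwise.

\subsection{Phases and interference}

Consider a single qubit gate with $G\ket0=a\ket0+b\ket1$ and $G\ket1=c\ket0+d\ket1$. Take two patterns that differ only on its qubit, with amplitudes $\alpha,\beta$ and areas $P=|\alpha|^2$, $Q=|\beta|^2$. Since $a\bar c+b\bar d=0$, the usual expansion of a square gives the new areas
\[
P'=|a|^2P+|c|^2Q+I,\qquad Q'=|b|^2P+|d|^2Q-I,\qquad I=2\,\mathrm{Re}(a\bar c\,\alpha\bar\beta).
\]
The terms other than $I$ are the areas of the four slices of~\cite{QuBOBS}. We treat interference as a further transfer of area $I$ from orange to blue, so nothing is canceled or renormalized. For example, the cancellation rule of~\cite{QuBOBS} fails for Hadamard applied to $\sqrt{2/3}\ket0+\sqrt{1/3}\ket1$. Here $I=\sqrt2/3$, and $Q'=\frac12-\frac{\sqrt2}{3}=(\frac1{\sqrt3}-\frac1{\sqrt6})^2$, as it should be.

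\subsection{Applying gates}

A circuit consists of a state $\ket{\psi_0}$ and unitaries $U_1,\dots,U_T$, with $T\ge1$. Let $\ket{\psi_t}=U_t\ket{\psi_{t-1}}$. A \emph{drawing} of the circuit is a sequence of pictures $c_0,\dots,c_T$ such that $c_t$ shows $\ket{\psi_t}$ and
\begin{equation}\label{eq:local}
\langle c_t(\theta)|U_t|c_{t-1}(\theta)\rangle\neq0\qquad\text{for all $\theta$ and all $t\geq 1$.}
\end{equation}
Condition~\eqref{eq:local} retains the behavior of gates in~\cite{QuBOBS}. A gate never alters the disc of a qubit on which it does not act. Phase gates change only the legend. The gates X, CNOT and Toffoli act on the colors angle by angle. A controlled gate does nothing where its control is blue.

Partial measurements also work as in~\cite{QuBOBS}. Suppose that a qubit is measured and is afterwards used only as a control. By~\eqref{eq:local} its disc no longer changes. Restricting the later pictures to the region of the observed color, and rescaling, gives a drawing of the residual computation with no more slices.

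The following lemma is a consequence of Aaronson's flow theory~\cite{Aaronson}. We include a short proof.

\begin{lemma}\label{lem:table}
For each $t$ there is a nonnegative table $F_t(x,y)$ with row sums $|\langle x|\psi_{t-1}\rangle|^2$ and column sums $|\langle y|\psi_t\rangle|^2$, which vanishes whenever $\langle y|U_t|x\rangle=0$.
\end{lemma}

\begin{proof}
Write $U=U_t$ and $\psi=\psi_{t-1}$. For a set $X$ of patterns, let $\Pi_X$ be its projection, and let $Y$ be the set of $y$ such that $\langle y|U|x\rangle\ne0$ for some $x\in X$. By the supply-demand theorem~\cite{Gale}, the table exists if $\|\Pi_X\psi\|^2\le\|\Pi_YU\psi\|^2$ for every $X$. The vector $U\Pi_X\psi$ is supported on $Y$, so
\[
\|\Pi_X\psi\|^2=\langle U\Pi_X\psi|U\psi\rangle=\langle U\Pi_X\psi|\Pi_YU\psi\rangle\le\|\Pi_X\psi\|\,\|\Pi_YU\psi\|.\qedhere
\]
\end{proof}

We can therefore draw any circuit one gate at a time, by repainting an area $F_t(x,y)$ from $x$ to $y$. Choose $F_t$ to be a vertex of the polytope of valid tables. If it has $r$ nonzero rows, it has at most $r+m-1$ nonzero entries, and so the gate needs at most $m-1$ new cuts. This gives an exact drawing with at most $m+(m-1)T$ slices.

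\subsection{Counting slices}

The cuts made by this procedure can accumulate forever. Our main result is that this can be avoided.

\begin{theorem}\label{thm:main}
For every $n$ there is a number $N(n)$ such that every circuit on $n$ qubits, of any length, has a drawing in which each picture has at most $N(n)$ slices. One can take $\log\log N(n)=O(4^n)$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. For circuits of moderate length, the next bound is much smaller.

\begin{theorem}\label{thm:log}
Every circuit with $T$ gates on $n$ qubits has a drawing with at most $4^n(1+2\lceil\log_2T\rceil)$ slices in each picture.
\end{theorem}

\begin{proof}
Let $X_0,\dots,X_T$ be the Markov chain in which $(X_{t-1},X_t)$ has law $F_t$, and let $P_{s,t}$ be the law of $(X_s,X_t)$. Using at most $m^2$ intervals, choose $c_0$ and $c_T$ with joint law $P_{0,T}$.

Suppose that $c_s$ and $c_t$ have joint law $P_{s,t}$, that $t-s\ge2$, and that $r=\lfloor(s+t)/2\rfloor$. Consider the laws of a triple $(x,y,z)$ in which $(x,y)$, $(y,z)$ and $(x,z)$ have laws $P_{s,r}$, $P_{r,t}$ and $P_{s,t}$. They form a polytope, which contains the law of $(X_s,X_r,X_t)$. Let $\ell$ be the number of pairs with $P_{s,t}(x,z)>0$. Only triples extending these pairs can have positive probability, and their probabilities are subject to at most $\ell+2m^2$ equations. A vertex thus has at most $\ell+2m^2$ nonzero entries.

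Define $c_r$ by dividing each of the $\ell$ regions $\{c_s=x,\ c_t=z\}$ according to this vertex. This takes at most $2m^2$ cuts beyond those of $c_s$ and $c_t$. Now recurse on $[s,r]$ and $[r,t]$. The depth is at most $\lceil\log_2T\rceil$, and at the end each pair $(c_{t-1},c_t)$ has law $F_t$.
\end{proof}

We turn to lower bounds. A rule for drawing circuits is \emph{online} if $c_t$ is determined by $\psi_0,U_1,\dots,U_t$. The rules of~\cite{QuBOBS} are online, as is the procedure following Lemma~\ref{lem:table}.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $n\ge2$ and $k=2^{n-1}-1$. There is a circuit of $2k^2$ unitaries on $n$ qubits such that every drawing contains a picture with more than $k^2/2$ slices.
\item[(b)] For every online rule and every $T$, there is a circuit of $T$ two-qubit gates on four qubits for which $c_T$ has at least $T$ slices. This holds even if~\eqref{eq:local} is weakened to the requirement that a gate leave the discs of the other qubits unchanged.
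\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose distinct patterns $x_1,\dots,x_k,y_1,\dots,y_k,e$, and start from the uniform superposition of the $x_i$. For each pair $(i,j)$ in turn, apply two real rotations, each fixing all basis states outside its plane. The first, in the plane of $\ket{x_i}$ and $\ket e$, raises the area of $e$ from $0$ to $1/k^2$. The second, in the plane of $\ket e$ and $\ket{y_j}$, lowers it back to $0$.

By~\eqref{eq:local}, the effect of these two gates is to repaint an area $1/k^2$ from $x_i$ to $y_j$, and nothing else. Hence all $k^2$ pairs $(x_i,y_j)$ occur as values of $(c_0,c_T)$. The common refinement of two pictures has fewer intervals than the two have slices in total, which proves the claim.

(b) Number the qubits $0,\dots,3$, and let $x_j$ be the pattern with a single $1$, in position $j$. We start from $\ket{x_0}$. The state will always be a nonnegative combination of the $\ket{x_j}$ in which $x_0$ has positive area. List the patterns of the slices of $c_t$, delete the occurrences of $x_0$, and let $R_t$ be the number of runs (maximal constant stretches) in the remaining word. We choose the next gate so that $R_{t+1}\ge R_t+1$.

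Pick a slice with pattern $x_0$. It has at most two neighbors, so some $j\in\{1,2,3\}$ is such that neither has pattern $x_j$. Let $c'$ be $c_t$ with $x_0$ replaced everywhere by $x_j$. Then $c'$ has at least $R_t+1$ slices. Indeed, inserting a letter into a word never lowers its number of runs, and inserting $x_j$ at the chosen place raises it.

Let $\varepsilon>0$ be smaller than every slice of $c_t$. On qubits $0$ and $j$, apply the gate that fixes $\ket{00}$ and $\ket{11}$ and rotates the plane of $\ket{10}$ and $\ket{01}$ so as to reduce the area of $x_0$ to $\varepsilon$. The other two discs do not change. So $c_{t+1}$ agrees with $c'$ except on a region of area $\varepsilon$, where its pattern is $x_0$. Part of every slice of $c'$ survives, and $R_{t+1}\ge R_t+1$.
\end{proof}

Thus, for circuits of at most $4^n$ unitaries, the worst case lies between $\Omega(4^n)$ and $O(n4^n)$ slices. For fixed $n\geq4$ and growing $T$, it is $\Theta(T)$ online and $\Theta(1)$ when the circuit is known in advance.

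\section{Drawing circuits of any length}\label{sec:proof}

We prove Theorem~\ref{thm:main} by induction on the number $m$ of patterns, which is now any positive integer. The idea is to single out one pattern at each time and to apply the induction hypothesis to the stretches of history that avoid it. These stretches begin and end at arbitrary times, so we need a more general statement.

Replacing the logarithmic recursion of Theorem~\ref{thm:log} by one of bounded depth is in the spirit of Simon's factorization forest theorem~\cite{Simon}, although we do not use that theorem. We do use three standard devices: uncrossing of paths, Mirsky's partition into antichains~\cite{Mirsky}, and greedy coloring of intervals.

\subsection{Strands and queues}

A \emph{node} is a pair $(t,a)$, where $t$ is a time in a finite interval of integers and $a\in\{1,\dots,m\}$ is a label. An \emph{edge} is a pair of nodes at consecutive times. A \emph{strand} is a sequence of nodes at times $b,b+1,\dots,d$, together with a positive mass. It is \emph{born} at time $b$, \emph{dies} at time $d$, and is \emph{alive} on $[b,d]$. A \emph{system of width $m$} is a finite collection of strands. We freely split a strand into copies that share its mass. A system that avoids one node at each time has width $m-1$ after relabeling.

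Let $\mu(v)$ and $\mu(u,v)$ be the masses passing through a node and an edge, and let $M(t)$ be the mass alive at time $t$. Two systems are \emph{equivalent} if they have the same node and edge masses. They then have the same mass being born, and dying, at each node. Given nonnegative masses with $\sum_u\mu(u,v)\le\mu(v)$ and $\sum_w\mu(v,w)\le\mu(v)$, we can build a system forward in time. At each node we are free to choose which of the strands present take which outgoing edge.

A \emph{queue} is a list of strands along which both birth times and death times are nondecreasing. The strands alive at time $t$ are consecutive in the list, and their labels at that time form a word. We have a \emph{$K$-queue} if this word always has at most $K$ runs. A system is \emph{$K$-tame} if it is equivalent to a union of at most $K$ $K$-queues.

\begin{theorem}\label{thm:tame}
Every system of width $m$ is $\kappa(m)$-tame, where $\kappa(m)$ depends only on $m$ and $\log\kappa(m)\le2^{O(m^2)}$.
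\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:tame}]
Take as strands the trajectories of the Markov chain defined by the tables $F_t$, with their probabilities as masses. Replace this system by an equivalent union of at most $\kappa(2^n)$ $\kappa(2^n)$-queues. All strands are still alive from $0$ to $T$. Lay the queues end to end on $[0,1)$, giving each strand an interval whose length is its mass. Let $c_t(\theta)$ be the label at time $t$ of the strand at $\theta$. Then $(c_{t-1},c_t)$ has law $F_t$, so we have a drawing, and each picture has at most $\kappa(2^n)^2$ slices.
\end{proof}

We record some immediate facts. A sublist of a $K$-queue is a $K$-queue, and so is its restriction to an interval of time. Tameness is preserved by rescaling masses, by relabeling the nodes at each time, and by reversing time (reverse the lists too). A system living at a single time is $m$-tame. Finally, a union of $K$-tame systems living in pairwise disjoint time intervals is $K$-tame, since we can concatenate their $i$th queues chronologically.

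We write $\poly(m,K)$ for a bound of the form $(2mK)^c$ with $c$ an absolute constant.

\subsection{Joining and checkpoints}

\begin{lemma}\label{lem:join}
Let $\cP$ and $\cQ$ be $K$-tame systems of width $m$. Form $\cS$ from their union by joining, along edges, the ends of some strands of $\cP$ to the starts of some strands of $\cQ$. Then $\cS$ is $3m^2K^2$-tame.
\end{lemma}

\begin{proof}
Replace $\cP$ and $\cQ$ by equivalent unions of $K$-queues. The masses dying and being born at each node are unchanged. We can therefore join the same mass as before along each edge, and any way of doing so gives a system equivalent to $\cS$.

The unjoined strands form at most $2K$ $K$-queues. Classify each joined strand by the queue of its first part, the queue of its second part, and the two labels of the joining edge. There are at most $m^2K^2$ classes.

Within a class, list the first parts in the order of their queue, and likewise the second parts. The joining time is nondecreasing along both lists, and each joining time has the same total mass in both. So we can redo the joins by matching the two lists in order, mass for mass. The resulting list is a queue. Its word at any time consists of a word of second parts followed by a word of first parts, and has at most $2K$ runs.
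\end{proof}

Call a system on $[0,T]$ \emph{growing} if all its strands die at time $T$. Then $M(t)$ is nondecreasing. The restriction of a growing system to a time interval is growing on that interval.

\begin{lemma}\label{lem:check}
Let $\cS$ be a growing system of width $m$. Fix times $t_0<\dots<t_r$, called checkpoints, and call the maximal intervals of other times gaps. Suppose that
\begin{enumerate}
\item[(i)] the restriction of $\cS$ to each gap is $K$-tame;
\item[(ii)] every growing system on the checkpoints, regarded as consecutive times, that has the same node masses as $\cS$ at these times is $K$-tame.
\end{enumerate}
Then $\cS$ is $\poly(m,K)$-tame.
\end{lemma}

\begin{proof}
The gaps before $t_0$ and after $t_r$ can be attached by Lemma~\ref{lem:join}, so assume that there are none. By two more applications of that lemma, the restriction $\cS_i$ of $\cS$ to $[t_{i-1},t_i]$ is $L$-tame, where $K\le L=\poly(m,K)$. Replace $\cS_i$ by an equivalent union of at most $L$ $L$-queues. All its strands die at $t_i$. Call them \emph{old} if they are born at $t_{i-1}$, and \emph{new} otherwise.

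Let $G_i(u,v)$ be the mass of old strands of $\cS_i$ that go from $u$ to $v$. We have $\sum_vG_i(u,v)=\mu(u)$ and $\sum_uG_i(u,v)\le\mu(v)$. So there is a growing system $\cO$ on the checkpoints with node masses $\mu$ and edge masses $G_i$. By (ii), we can take it to be a union of at most $K$ $K$-queues.

We now fill in the gaps. For each $i,u,v$, list the strands of $\cO$ that use the edge $(u,v)$, queue after queue. List the old strands of $\cS_i$ from $u$ to $v$ in the same way. Match the lists in order, mass for mass, and let each strand of $\cO$ follow its partner between $t_{i-1}$ and $t_i$. Call the result $\cQ$.

Consider a queue of $\cQ$ at a time strictly between $t_{i-1}$ and $t_i$. Along its living strands, the pair $(u,v)$ changes at most $2K-2$ times. Among the strands with a given pair, the current label changes at most $L^2-1$ times. The word therefore has at most $2K+m^2L^2$ runs, and $\cQ$ is $\poly(m,K)$-tame.

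Let $\cP$ consist of the new strands of all the $\cS_i$, with their last nodes deleted and empty strands discarded. These live in the gaps, so $\cP$ is $L$-tame. The mass of new strands of $\cS_i$ ending at $v$ is $\mu(v)-\sum_uG_i(u,v)$, which is the mass born at $v$ in $\cQ$. We can thus join $\cP$ to $\cQ$ along the deleted edges. The restriction of the result to $[t_{i-1},t_i]$ is $\cS_i$, so the result is equivalent to $\cS$. Lemma~\ref{lem:join} concludes the proof.
\end{proof}

\subsection{Following a hub}

In this subsection and the next, $m\ge2$ and every system of width at most $m-1$ is assumed to be $K$-tame. A \emph{hub} is a choice of one node $h_t$ at each time. We give two conditions on a hub that make a growing system tame.

Under the first, the mass that stays on the hub plays the role of spare memory.

\begin{lemma}\label{lem:wide}
Let $\cS$ be a growing system of width $m$ with $M(T)\le1$, and let $0<\delta\le1$. If $\mu(h_t,h_{t+1})\ge\delta$ for all $0\le t<T$, then $\cS$ is $\poly(m,K/\delta)$-tame.
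\end{lemma}

\begin{proof}
Remove from each strand the part before its first visit to the hub, or the whole strand if there is no visit. The removed parts form a system of width $m-1$. By Lemma~\ref{lem:join}, it suffices to treat what remains, which still satisfies the hypothesis. So assume that all strands are born on the hub.

An \emph{excursion} is a maximal piece of a strand that avoids the hub. The excursions form a system of width $m-1$, and we replace it by an equivalent union of at most $K$ $K$-queues. Let \emph{step} $t$ be the passage from $t$ to $t+1$. An excursion alive on $[b,d]$ has $b\ge1$, and we say that it \emph{occupies} the steps $b-1,\dots,\min(d,T-1)$. The excursions occupying step $t$ are those alive at $t$ or born at $t+1$. Their mass is not affected by the replacement, and equals
\[
M(t)-\mu(h_t,h_{t+1})\le M(t)-\delta.
\]

Let $\eta=\delta/(2K)$. Cut each queue into consecutive \emph{blocks} of mass $\eta$, the last one possibly lighter. A block is \emph{active} from the first step occupied by its first excursion to the last step occupied by its last excursion. Consider the blocks of one queue that are active at step $t$. Since births and deaths are both in order, all of these blocks except the first and the last have mass $\eta$ and consist entirely of excursions occupying step $t$. The total number of blocks active at step $t$ is therefore at most
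\begin{equation}\label{eq:count}
\frac{M(t)-\delta}{\eta}+2K=\frac{M(t)}{\eta}.
\end{equation}

We build a new system on the interval $[0,M(T))$. The point $\theta$ is born at the first time $t$ with $\theta<M(t)$. Call the intervals $[(j-1)\eta,j\eta)$ \emph{slots}. Take the blocks in order of their first active step. If this step is $t$, give the block a slot contained in $[0,M(t))$ that is not held by an earlier block still active at step $t$. Such a slot exists by~\eqref{eq:count}. Lay out the excursions of the block in this slot, in order. Each point follows the excursions laid on it, and is on the hub at all other times after its birth.

Blocks sharing a slot are never active at the same step. Each point is therefore on the hub just before each of its excursions, and just after it unless the excursion ends at $T$. It follows that all nodes off the hub, and all edges with an endpoint off the hub, have the same mass as in $\cS$. The total mass at time $t$, and across step $t$, is $M(t)$. So the nodes and edges of the hub have the correct masses as well.

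The new system, listed from left to right, is a single queue. At time $0$ it lies on the hub. At a time $t\ge1$, the points of a slot that are off the hub belong to the block active there at step $t-1$. They form an interval with at most $K$ runs. There are at most $1/\eta$ slots in use, hence at most $(K+2)/\eta+1$ runs in all.
\end{proof}

Under the second condition, the hub grows so fast that no strand needs to leave it after arriving there.

\begin{lemma}\label{lem:fast}
Let $\cS$ be a growing system of width $m$. If $\mu(h_t,h_{t+1})\ge M(t-1)$ for all $1\le t<T$, then $\cS$ is $\poly(m,K)$-tame.
\end{lemma}

\begin{proof}
The mass arriving at $h_t$ along edges is at most $M(t-1)$. Rebuild the system forward in time, always sending all of this mass on to $h_{t+1}$. Each strand now consists of three pieces, any of which may be empty: a first node on the hub, a stretch off the hub, and a final stretch on the hub. These pieces form systems of widths $1$, $m-1$ and $1$. Apply Lemma~\ref{lem:join} twice.
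\end{proof}

\subsection{Growing systems}

A suitable hub need not exist. However, we can find one after passing to checkpoints, in such a way that the gaps are simpler than the original system. We first treat systems whose total mass changes by a bounded factor.

\begin{lemma}\label{lem:slow}
A growing system of width $m$ with $0<\beta\le M(0)\le M(T)\le1$ is $(2mK/\beta)^{2^{O(m)}}$-tame.
\end{lemma}

\begin{proof}
Let $\delta_1=\beta/m$ and $\delta_{j+1}=\delta_j/(2m)$. For $1\le j\le m+1$, let $\mathcal A_j$ be the class of growing systems of width $m$ and total mass at most $1$ in which, at every time, at least $j$ nodes have mass at least $\delta_j$. Our system is in $\mathcal A_1$, and $\mathcal A_{m+1}$ is empty. We show by downward induction that all members of $\mathcal A_j$ are $A_j$-tame, where $A_{m+1}=1$ and
\[
A_j=\poly\bigl(m,\max(A_{j+1},K/\delta_{j+1})\bigr).
\]
Since $1/\delta_{m+1}=m(2m)^m/\beta$, this gives the stated bound.

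Let $\cS\in\mathcal A_j$. Take as checkpoints the times at which at most $j$ nodes have mass at least $\delta_{j+1}$. The restriction to each gap is in $\mathcal A_{j+1}$. If there are no checkpoints, we are done.

At a checkpoint, exactly $j$ nodes have mass at least $\delta_j$. Call them \emph{heavy}. All the other nodes have mass less than $\delta_{j+1}$. Consider any growing system on the checkpoints with these node masses. A heavy node before the last checkpoint sends all its mass to the next checkpoint, and at most $m\delta_{j+1}=\delta_j/2$ of it goes to nodes that are not heavy. So it sends at least $\delta_j/(2m)=\delta_{j+1}$ to some heavy node. Following such edges gives a hub to which Lemma~\ref{lem:wide} applies. Lemma~\ref{lem:check} completes the induction step.
\end{proof}

\begin{lemma}\label{lem:grow}
Every growing system of width $m$ is $(2mK)^{2^{O(m)}}$-tame.
\end{lemma}

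\begin{proof}
Let $B_m=1$ and $B_{j-1}=m(B_j+1)$, so that $B_0\le(2m)^m$. For $0\le j\le m$, let $\mathcal C_j$ be the class of growing systems of width $m$, with $M(0)>0$, in which at every time at most $j$ nodes have mass greater than $B_jM(0)$. Here time $0$ denotes the first time of the system. After discarding initial times with no mass, every nonempty growing system is in $\mathcal C_m$.

A system in $\mathcal C_0$ has $M(T)\le mB_0M(0)$. After rescaling, Lemma~\ref{lem:slow} applies with $\beta=1/(mB_0)$ and gives a tameness bound $C_0=(2mK)^{2^{O(m)}}$. We show by induction that all members of $\mathcal C_j$ are $C_j$-tame, where $C_j=\poly(m,\max(C_{j-1},K))$. This implies the lemma.

Let $\cS\in\mathcal C_j$ with $j\ge1$. Put $t_0=0$. Let $t_{i+1}$ be the first time after $t_i$, if there is one, at which at least $j$ nodes have mass greater than $B_{j-1}M(t_i)$. Call these nodes \emph{big}, and take the $t_i$ as checkpoints. In the gap following $t_i$, at most $j-1$ nodes at a time have mass greater than $B_{j-1}M(t_i)$. As $M$ is nondecreasing, the restriction to this gap is in $\mathcal C_{j-1}$.

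A big node has mass greater than $B_jM(0)$. Since $\cS\in\mathcal C_j$, every node that is not big at a checkpoint $t_i$ with $i\ge1$ has mass at most $B_jM(0)$. Consider any growing system on the checkpoints with these node masses, and a big node at a checkpoint $t_i$ other than the last. Its mass exceeds $m(B_j+1)M(t_{i-1})$. At most $mB_jM(0)\le mB_jM(t_{i-1})$ of it goes to nodes at $t_{i+1}$ that are not big. So it sends at least $M(t_{i-1})$ to some big node. Following such edges from $t_1$ on, with any node at $t_0$, gives a hub to which Lemma~\ref{lem:fast} applies. Lemma~\ref{lem:check} completes the induction step.
\end{proof}

\subsection{General systems}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
There are finitely many possible sequences of nodes, so the systems equivalent to a given one form a compact polytope. Choose one that minimizes the sum over strands of $\text{mass}\times(d-b)^2$.

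Call two strands with lifetimes $[b,d]$ and $[b',d']$ \emph{nested} if $b<b'\le d'<d$. Nested strands cannot share a node. If they did, we could exchange their continuations after this node, for a small mass of each. This preserves equivalence and changes the sum, per unit of mass, by
\[
(d'-b)^2+(d-b')^2-(d-b)^2-(d'-b')^2=-2(b'-b)(d-d')<0.
\]
The strands in a chain of nested strands are all alive at a common time, so a chain has at most $m$ members. Group the strands by the length of the longest chain of which they are the outermost member. This gives at most $m$ families, none containing a nested pair. Sorted by birth time and then by death time, each family is a queue. When $m=1$ it is a $1$-queue, so $\kappa(1)=1$.

Now let $m\ge2$ and $K=\kappa(m-1)$. We divide each family into \emph{generations}. Let $s_1$ be the death time of its first strand, and let generation $1$ consist of the strands born by time $s_1$. Remove them and repeat, obtaining times $s_1<s_2<\cdots$.

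All strands of generation $i$ are alive at time $s_i$. Cut them between $s_i$ and $s_i+1$. The first parts form a growing system, and the second parts form the time reversal of a growing system. By Lemmas~\ref{lem:grow} and~\ref{lem:join}, every generation is $L$-tame with $L=(2mK)^{2^{O(m)}}$.

Because the family is a queue, generation $i$ has died by time $s_{i+1}$, whereas generation $i+2$ is born after $s_{i+1}$. The odd generations thus live in disjoint time intervals, and their union is $L$-tame. The same is true of the even generations. The whole system is therefore $2mL$-tame. We obtain
\[
\log\kappa(m)\le2^{O(m)}\bigl(\log\kappa(m-1)+\log 2m\bigr),
\]
and hence $\log\kappa(m)\le2^{O(m^2)}$.
\end{proof}

\section{Applications}

\subsection{The CHSH game}

The CHSH game~\cite{CHSH} is left for future work in~\cite{QuBOBS}. Its optimal strategy involves interference in which amplitudes cancel only partially, and it has a particularly simple drawing.

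Alice and Bob share $\frac1{\sqrt2}(\ket{00}+\ket{11})$, shown by two aligned discs that are half blue and half orange. On question $0$ or $1$, Alice applies a real rotation by $\alpha=0$ or $\pi/4$, and Bob applies one by $\beta=\pi/8$ or $-\pi/8$. In the resulting state, the patterns $00$ and $11$ each have area $\frac12\cos^2(\alpha-\beta)$, and the other two each have area $\frac12\sin^2(\alpha-\beta)$.

To draw Alice's gate, turn her disc by a fraction $\frac12\sin^2\alpha$ of a full turn. To draw Bob's gate, turn his disc until it is offset from hers by $\frac12\sin^2(\alpha-\beta)$. Condition~\eqref{eq:local} holds because each rotation is either the identity, in which case nothing moves, or has no zero entry.

The colors differ on an area $\sin^2(\pi/8)$, except when both questions are $1$, in which case they agree on that area. The players thus win with probability $\cos^2(\pi/8)$. The picture also shows where nonlocality enters: only Bob's disc moves during his gate, but where it stops depends on Alice's question.

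\subsection{Markov chains}

Section~\ref{sec:proof} makes no use of unitarity. It gives the following counterpart, for arbitrary time-dependent chains, of the bound on the number of arcs in the Cohen--Alpern representation. The successive partitions are no longer rotations of a single one.

\begin{corollary}
Let $X_0,X_1,\dots$ be a Markov chain on $m$ states, not necessarily homogeneous or stationary. There are step functions $c_0,c_1,\dots$ on $[0,1)$, each with at most $\kappa(m)^2$ intervals, such that for uniform $\theta$ and every $t$, the pair $(c_t(\theta),c_{t+1}(\theta))$ has the law of $(X_t,X_{t+1})$.
\end{corollary}

\begin{proof}
For a finite horizon $T$, this is the deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:tame}. A step function with at most $\kappa(m)^2$ intervals is described by a point of a compact set, namely its cut positions and its labels. The joint law of two such functions depends continuously on these descriptions. Let $T\to\infty$ and take a diagonal subsequence.
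\end{proof}

In particular, Theorem~\ref{thm:main} also holds for infinite sequences of gates.

\section{Conclusions}

We have shown that the discs of~\cite{QuBOBS} can represent every quantum circuit exactly, with each gate repainting only its own qubits, and with a number of slices that does not grow with the length of the circuit. The accumulation of slices comes from choosing their positions one gate at a time, and in that setting it cannot be avoided.

The construction has its costs. The areas are computed from the amplitudes, so it offers no shortcut for simulating a circuit. The bound on $N(n)$ is triply exponential in $n$, and Theorem~\ref{thm:log} is the one to use for making pictures. We have not evaluated these pictures with an audience.

The main question left open is the true growth of $N(n)$. Our lower bound has order $4^n$, and we do not know whether $2^{O(n)}$ slices suffice for circuits of every length.

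\end{document}
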